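# Polynomial Time for Finding Factors with Few Terms in Lacunary Polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that, for each fixed $s$, the divisors with at most $s$ terms of a lacunary integer polynomial can be found, up to cyclotomic factors, in deterministic polynomial time. The input may have any number of terms and variables, and the divisors may have any degree. In particular, we find all trinomial factors outside an explicit cyclotomic family, which can be too large to list. This answers a question of Avendaño, Krick, and Sombra. We also prove that divisibility by a polynomial with $s$ terms is decidable in polynomial time, and that the quotient by such a divisor is sparse if the divisor has no cyclotomic factor. The main tool is a gap theorem in which distances between exponents are measured in a word metric.

## 1 Introduction

A polynomial written as a list of its nonzero terms, with exponents in binary, can have factors that are exponentially longer than itself. An efficient factoring algorithm for such *lacunary* input must therefore settle for the short factors. A factor can be short because it has low degree or because it has few terms. Factors of the first kind are well understood [9, 18, 16, 4, 14]. Here we treat the second kind.

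We work in the ring $\mathbb Z[x_1^{\pm1},\dots,x_n^{\pm1}]$, whose units are the monomials $\pm x^a$.

**Definition 1.1.** For $f=\sum_{a\in A}f_ax^a\in\mathbb Z[x_1,\dots,x_n]$ with $t=\#A\ge1$ nonzero terms, put
$$\mathrm{size}(f):=t+\log_2\|f\|_1+\sum_{j=1}^n\log_2(2+\deg_{x_j}f).$$
Norms of polynomials are those of their coefficient vectors. An **$s$-divisor** of $f$ is a Laurent polynomial that divides $f$, has coprime integer coefficients, and has at least $2$ and at most $s$ terms. We identify $s$-divisors that differ by a unit. $\diamond$

The size is polynomially equivalent to the bit length of the list of terms.

**Definition 1.2.** Let $\Phi_k$ be the minimal polynomial of a primitive $k$th root of unity. A Laurent polynomial is **cyclotomic** if it is a unit times a possibly empty product of polynomials $\Phi_k(x^u)$ with $u\in\mathbb Z^n\setminus\{0\}$. The irreducible ones are, up to units, the $\Phi_k(x^u)$ with $u$ primitive. For $g\neq0$, we write $g^{\rm nc}$ for what remains of $g$ when all its irreducible cyclotomic factors are removed. If there are none, $g$ is **cyclotomic-free**. $\diamond$

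### 1.1 Few Terms and High Degree: Context and Results

Cucker, Koiran, and Smale [9] found the integer roots of a lacunary polynomial in polynomial time, and H. W. Lenstra [18] found all its factors of low degree. Kaltofen and Koiran [16], Avendaño, Krick, and Sombra [4], and Grenet [14] extended this to several variables. The introduction of [4] asks whether one can also find the factors with a fixed number of monomials, and in particular the trinomial factors of $f\in\mathbb Q[x]$. Roche [24, Open Problem 7] later asked for any one factor with at most $s$ terms, with $s$ part of the input.

Checking a proposed factor is already an obstacle. The complexity of lacunary divisibility over $\mathbb Z$ has been open since the work of Plaisted [23]. The problem lies in $\mathbf{coNP}$ under the Extended Riemann Hypothesis [15], and its analogue over finite fields was recently proved $\mathbf{coNP}$-hard [8]. We solve both the testing problem and the search problem for every fixed $s$.

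**Theorem 1.3.** *Let $s\ge2$, let $f\in\mathbb Z[x_1,\dots,x_n]$ be nonzero, and put $L:=\lceil s+\mathrm{size}(f)\rceil$. All algorithms below are deterministic, and all implied constants are absolute.*

1. *Given $g$ with at most $s$ terms, we can decide whether $g$ divides $f$ in time polynomial in $L^{s^2}$ and $\mathrm{size}(g)$.*
2. *In time $L^{O(s^2)}$ we can compute a list $\mathcal D$ of $s$-divisors of $f$ with two properties.*
   - *(a) Every $s$-divisor of $f$ is a multiple of a member of $\mathcal D$. In particular, $\mathcal D$ contains every irreducible $s$-divisor.*
   - *(b) Every $s$-divisor of $f$ that is not cyclotomic is a member of $\mathcal D$ times a cyclotomic polynomial.*
3. *In time $L^{O(s^2)}$ we can compute the set of all cyclotomic-free $s$-divisors of $f$. In time polynomial in $\mathrm{size}(f)$ we can compute the set of all trinomial divisors of $f$ not of the form $x^{2u}+cx^u+1$ with $c\in\{\pm1,\pm2\}$.*
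4. *If $g$ is a cyclotomic-free $s$-divisor of $f$, then $f/g$ has $L^{O(s)}$ terms.*

The cyclotomic exceptions cannot be removed.

**Example 1.4.** The trinomial $x^{2m}+x^m+1$ divides $x^{3N}-1$ exactly when $m\mid N$. If $N$ is the product of the first $k$ primes, this gives $2^k$ divisors of an input of size $O(k\log k)$. The divisors $(x-2)(x^m-1)$ of $(x-2)(x^N-1)$ show in the same way that the cyclotomic multiplier in Assertion (2b) is needed. $\diamond$

**Example 1.5.** The quotient $(x^N-1)/(x-1)$ shows that Assertion (4) needs its hypothesis. Its exponent must also grow with $s$, by a variant of an example from [12]. For fixed $n$, take $g=\prod_j(x_j-2)$ and $f=\prod_j(x_j^k-2^k)$. Then $s=2^n$ and $L=\Theta(k)$, while $f/g$ has $k^n$ terms. $\diamond$

Polynomial-time divisibility tests were known when the divisor has low degree or the quotient has few terms (see [24, 21]). Giorgi, Grenet, and Perret du Cray [13] added the case where $\deg f=O(\deg g)$ and $g$ contains a block of low degree isolated by large gaps. Filaseta, Granville, and Schinzel [11] and Amoroso, Leroux, and Sombra [2] compute common non-cyclotomic factors when the number of terms of *every* input is fixed. In Theorem 1.3 the divisor has arbitrary shape and $f$ is unrestricted.

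**Remark 1.6.** Assertion (2a) produces a proper divisor with at most $s$ terms whenever one exists, so it solves Roche's problem for fixed $s$. We do not solve his problem, or Plaisted's, for unbounded $s$. Nor do we decide which members of $\mathcal D$ are irreducible, since a member could have proper factors with more than $s$ terms. $\diamond$

### 1.2 Word Metrics and Thin Shells

The gap theorems of [9, 18] say that a non-cyclotomic factor of low degree must divide each block of $f$, where blocks are separated by long runs of zero coefficients. When the factor has degree comparable to that of $f$, no run is long enough. We instead call two exponents of $f$ close if their difference is a short integer combination of exponents of the factor.

Below, $|v|$ is the $\ell^1$-norm, $e_1,\dots,e_r$ is the standard basis of $\mathbb Z^r$, and $e_0:=0$. A homomorphism of exponent groups induces a homomorphism of Laurent polynomial rings, which we denote by the same letter.

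**Definition 1.7.** Let $f,A,t,s,L$ be as above, and put
$$R:=C_0L^{25},\qquad K:=4tR,\qquad \Delta:=K^s.$$
Here $C_0$ is an even absolute constant, fixed in Section 2.3. Let $b_0=0,b_1,\dots,b_r\in\mathbb Z^n$ be distinct, with $1\le r<s$. Define $b(v):=\sum_iv_ib_i$ for $v\in\mathbb Z^r$, and
$$B_N:=\{b(v):v\in\mathbb Z^r,\ |v|\le N\}.$$

A **short relation** is a $v\in\mathbb Z^r$ with $b(v)=0$ and $|v|\le K$. The integer vectors orthogonal to all short relations form a lattice, of rank $\rho$ say. It has a basis whose entries are at most $\Delta$ in absolute value (Fact A.4). Using this basis as the rows of a matrix, we get a surjection $\pi:\mathbb Z^r\to\mathbb Z^\rho$ whose kernel is spanned over $\mathbb Q$ by the short relations. Hence $b=\beta\circ\pi$ for a unique homomorphism $\beta:\mathbb Z^\rho\to\mathbb Z^n$, and
$$\beta\text{ is injective on }\{\pi(v):v\in\mathbb Z^r,\ |v|\le K/2\}.\tag{1}$$
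The **lift** of $g=\sum_{i=0}^r g_ix^{b_i}$ is $G:=\sum_{i=0}^r g_iz^{\pi(e_i)}$, a Laurent polynomial in $z_1,\dots,z_\rho$.

Join $a,a'\in A$ by an edge when $a-a'\in B_{2R}$. Let $A_1,A_2,\dots$ be the connected components, and pick $a_c\in A_c$. Each $a\in A_c$ equals $a_c+b(v_a)$ for some $v_a$ with $|v_a|\le2R(t-1)$. The **clusters** of $f$ are the polynomials
$$F_c:=\sum_{a\in A_c}f_az^{\pi(v_a)}.$$
Thus $g=\beta(G)$ and $f=\sum_cx^{a_c}\beta(F_c)$. $\diamond$

The map $\pi$ and the clusters do not depend on the coefficients of $g$. They can be computed in time $L^{O(s)}$ by enumerating the vectors $v$ with $|v|\le K$. The exponents of $G$ lie in $[-\Delta,\Delta]^\rho$, and those of the clusters lie in $[-K\Delta,K\Delta]^\rho$. These boxes contain only $L^{O(s^2)}$ lattice points, so dense algorithms apply.

**Theorem 1.8.** *Let $g$ be an $s$-divisor of $f$ with support $\{b_0,\dots,b_r\}$ and lift $G$. Then $G^{\rm nc}$ divides every cluster of $f$.*

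**Example 1.9.** Let $g=2+x^{b_1}-x^{b_2}$, and suppose $(b_1,b_2)$ has no nonzero short relation. We may take $G=2+z_1-z_2$. Then $g$ divides $f$ exactly when every cluster vanishes under the substitution $z_2=2+z_1$. $\diamond$

Lifting a factor to several variables, after accounting for small relations among exponents, is an idea of Schinzel. For common factors it is justified by a theorem of Bombieri and Zannier [25, Appendix], which underlies [11, 2]; see also [3]. There the lift involves the exponents of all the inputs, and the bounds treat their number as a constant. In Theorem 1.8 only the exponents of $g$ contribute variables, and the length $K$ is polynomial in all parameters.

The proof compares the volume of a ball with that of its boundary. We consider the integer polynomials $w$ supported on $B_N$ for which $w\cdot(f/g)$ has no terms in a thin shell around $A$. These are few linear conditions, so the solutions form a lattice of small covolume. If Theorem 1.8 failed, the lifts of all solutions would share a non-cyclotomic factor, whose Mahler measure would force the covolume to be large. This is a finite form of the principle that Mahler measure is an entropy [19].

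Section 2 proves Theorem 1.8, and Section 3 deduces Theorem 1.3. The classical facts we use are stated in the Appendix.

## 2 Background and Auxiliary Results

We first deal with cyclotomic factors. We then prove three estimates, and combine them in Section 2.3.

### 2.1 Roots of Unity and Cyclotomic Factors

The following observation will be used often.

$(*)$ *A power of $\Phi_k(x^u)$ divides $h$ if and only if it divides the part of $h$ supported on each coset of $\mathbb Zu$. So if $\Phi_k(x^u)$ divides $h$, then every coset meeting the support of $h$ meets it at least twice.*

In particular, if $\Phi_k(z^v)$ divides a lift $G$, then a nonzero multiple of $v$ equals some $\pi(e_i-e_j)$. Hence $\beta(v)\ne0$, and
$$\beta\text{ maps cyclotomic divisors of }G\text{ to cyclotomic divisors of }g.\tag{2}$$
A nonunit cyclotomic divisor has nonunit image.

The next lemma is a standard use of Mann's theorem; compare [11]. Let $\sigma\le4^s$ be the product of the primes up to $s$, and let $\theta:=y\,\frac{d}{dy}$.

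**Lemma 2.1.** *Let $h\in\mathbb Q[y^{\pm1}]$ be nonzero with at most $s$ terms. Suppose $h$ vanishes to order at least $e\ge1$ at a root of unity $\zeta$. Let $J$ be the set of nonzero differences $j$ of exponents of $h$ with $\zeta^{\sigma j}=1$. Then $e<s$ and $J\neq\emptyset$. Moreover, $h$ vanishes to order at least $e$*

- *(i) at every $\xi\in\mathbb C^*$ such that $\xi^j=\zeta^j$ for all $j\in J$, and*
- *(ii) at $\zeta^p$, for every prime $p>s$.*

**Proof.** The hypothesis says that $(\theta^ih)(\zeta)=0$ for $0\le i<e$. A Vandermonde determinant gives $e<s$.

Split each of these $e$ sums into minimal vanishing subsums. By Fact A.3, the nonzero differences of exponents within a subsum lie in $J$. The case $i=0$ shows that $J\ne\emptyset$. Now divide each subsum by one of its powers of $\zeta$. Replacing $\zeta$ by $\xi$ leaves the result unchanged, and replacing $\zeta$ by $\zeta^p$ applies an automorphism of $\mathbb Q(e^{2\pi i/\sigma})$ to it. In both cases it remains zero. $\blacksquare$

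**Lemma 2.2.** *Let $g\neq0$ have at most $s$ terms. In time $2^{O(s^2)}(\mathrm{size}(f)+\mathrm{size}(g))^{O(1)}$ we can decide whether $g$ is cyclotomic-free, and whether $g/g^{\rm nc}$ divides $f$.*

**Proof.** Consider the sets of differences of exponents of $g$ that generate an infinite cyclic group, and pick a generator $w$ of each such group. Let $\mathcal T$ be the set of all $\Phi_k(x^w)$ with $k\mid\sigma$. It has $2^{O(s^2)}$ members.

We claim that if $P$ is an irreducible cyclotomic polynomial and $P^e\mid g$ with $e\ge1$, then $e<s$ and some $\Psi\in\mathcal T$ satisfies $P\mid\Psi$ and $\Psi^e\mid g$.

Write $P=\Phi_{k'}(x^u)$ with $u$ primitive, and let $\zeta$ be a root of $\Phi_{k'}$. By $(*)$, the parts of $g$ on the cosets of $\mathbb Zu$ give polynomials in $y=x^u$ that vanish to order at least $e$ at $\zeta$. Let $m$ be the gcd of all elements of their sets $J$. The order $k$ of $\zeta^m$ divides $\sigma$. By Lemma 2.1, $e<s$ and each part is divisible by $(y^m-\zeta^m)^e$. By conjugation, each part is divisible by $\Phi_k(y^m)^e$. So $\Psi=\Phi_k(x^{mu})$ proves the claim.

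Consequently, $g$ is cyclotomic-free if and only if no member of $\mathcal T$ divides it. Also, $g/g^{\rm nc}$ divides $f$ if and only if $\Psi^e\mid g$ implies $\Psi^e\mid f$ for all $\Psi\in\mathcal T$ and $e<s$.

By $(*)$, each of these tests reduces to asking whether $\Phi_k(y)^e$ divides a univariate lacunary polynomial $h$. This holds exactly when $\Phi_k\mid\theta^ih$ for all $i<e$. To check that, reduce the exponents of $\theta^ih$ modulo $k\le4^s$ and use dense division. $\blacksquare$

### 2.2 Quotients, Covolumes, and Mahler Measure

The quotient $f/g$ may have exponentially many terms, but its coefficients have polynomial bit length. A bound of this kind was proved by Nahshon and Shpilka [22]. We include a short proof of the form we need, in the style of Turán's power sum method.

**Lemma 2.3.** *If $g$ is an $s$-divisor of $f$ and $q=f/g$, then $\log\|q\|_2=O(L^2)$.*

**Proof.** After multiplication by units, $f,g,q$ are polynomials divisible by no variable. A Kronecker substitution then makes them univariate of degree less than $D:=2^L$, without merging any terms. Removing powers of $x$, we may write $g=\sum_{i=0}^rg_ix^{b_i}$ with $0=b_0<\dots<b_r<D$.

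Let $Q\ge\|q\|_2$ be the maximum of $|q|$ on the unit circle, attained at $x_0$. Put $\tau:=1/(2sD)$ and $\omega:=\exp(\tau\sqrt{-1})$. Bernstein's inequality gives $|q'|\le DQ$ on the circle. So for $0\le j\le r$ we have $|q(x_0\omega^j)|\ge Q/2$, and hence
$$|g(x_0\omega^j)|\le2\|f\|_1/Q.$$
Write $\prod_{i=1}^r(y-\omega^{b_i})=\sum_jc_jy^j$, so that $\sum_j|c_j|\le2^r$. Then
$$\sum_{j=0}^rc_j\,g(x_0\omega^j)=g_0\prod_{i=1}^r(1-\omega^{b_i}).$$
Since $\tau\le b_i\tau\le1$, the right side has absolute value at least $(\tau/2)^r$. Therefore $Q\le2\|f\|_1(8sD)^r$. $\blacksquare$

We write $M(\cdot)$ for Mahler measure. The **covolume** of a lattice is the Euclidean volume of a fundamental domain in its real span. The next inequality is a form of Szegő's bound for Toeplitz determinants.

**Lemma 2.4.** *Let $p\in\mathbb Z[y^{\pm1}]$ be nonzero, and let $\mathcal W\subset p\,\mathbb Z[y^{\pm1}]$ be a lattice of finite rank $k$. Then $\mathcal W$ has covolume at least $M(p)^k$.*

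**Proof.** Take a basis $w_1,\dots,w_k$ in echelon form, so that the lowest exponents strictly increase. The covolume is the product over $i$ of the distance from $w_i$ to the real span of $w_{i+1},\dots,w_k$.

Each distance is $\|ph\|_2$ for a real Laurent polynomial $h$ with the same lowest coefficient as $w_i/p$. That coefficient is a nonzero integer. So Fact A.1 gives $\|ph\|_2\ge M(p)M(h)\ge M(p)$. $\blacksquare$

We also need a multivariate form of Dobrowolski's bound. Amoroso and David [1] prove a sharper one, but the following suffices. Its proof uses the root-powering identity familiar from tests for cyclotomic polynomials [7].

**Lemma 2.5.** *There is an effective absolute constant $c_1>0$ with the following property. Let $E\ge2$ be an integer, and let $P\in\mathbb Z[z_1,\dots,z_\rho]$ be nonzero, not cyclotomic, and of degree at most $E$ in each variable. Then some homomorphism $\psi:\mathbb Z^\rho\to\mathbb Z$ is injective on $\{0,\dots,E\}^\rho$ and satisfies*
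$$\log M(\psi(P))\ge c_1(\rho^2\log E)^{-3}.$$

**Proof.** Choose a prime $\ell$ with $(E+1)^\rho<\ell\le2(E+1)^\rho$. Put
$$\kappa:=E+1+\ell E,\qquad\psi(\gamma):=\sum_j\gamma_j\kappa^{j-1},\qquad p:=\psi(P).$$
Then $\psi$ is injective on $\{0,\dots,\ell E\}^\rho$. Since $\kappa\equiv E+1\pmod\ell$, its values on $\{0,\dots,E\}^\rho$ are even distinct modulo $\ell$. We have $\deg p<\kappa^\rho$ and $\log\kappa^\rho=O(\rho^2\log E)$. By Fact A.2 it is thus enough to prove $M(p)>1$.

Suppose $M(p)=1$, so that $p$ is cyclotomic. It has fewer than $\ell$ terms, and its exponents are distinct modulo $\ell$. Apply Lemma 2.1 with $\ell-1$ in place of $s$. The conclusion $J\neq\emptyset$ shows that every nonzero root of $p$ has order prime to $\ell$. Raising to the $\ell$th power therefore permutes these roots and preserves their multiplicities. Hence
$$\prod_{\xi^\ell=1}p(\xi y)=\pm p(y^\ell).$$
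This is the image under $\psi$ of the equation
$$\prod_{\xi^\ell=1}P\big(\xi z_1,\xi^\kappa z_2,\dots,\xi^{\kappa^{\rho-1}}z_\rho\big)=\pm P(z_1^\ell,\dots,z_\rho^\ell).$$
Both sides have degree at most $\ell E$ in each variable, so this equation holds too. Taking Mahler measures gives $M(P)^\ell=M(P)$. Then $M(P)=1$, and $P$ is cyclotomic by Fact A.1, a contradiction. $\blacksquare$

### 2.3 From Thin Shells to Clusters

**Proof of Theorem 1.8.** Let $q:=f/g$, which has integer coefficients, and let $\varepsilon:=R^{-1/2}$. For $C_0$ large we have $t\varepsilon\le1/2$.

**Finding a thin shell.** For $C_0$ large we also have
$$(1+\varepsilon)^{R/2}\ge2^{\sqrt R/2}>(2R+1)^s\ge\#B_R.$$
Since $\#B_0=1$, some even $N\le R-2$ satisfies $\#B_{N+2}\le(1+\varepsilon)\#B_N$.

For $u\in\mathbb Z^n$, let $\delta(u)$ be the least $j$ with $u\in A+B_j$, or $\infty$ if there is none. Adding any $b_i$ to $u$ changes a finite value of $\delta$ by at most $1$, and preserves the value $\infty$. Define the shell
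$$\Sigma:=\{u:\delta(u)\in\{N+1,N+2\}\}.$$
It lies in $A+(B_{N+2}\setminus B_N)$, so $\#\Sigma\le t\varepsilon\,\#B_N$.

**A lattice of small covolume.** Let $\mathcal W$ be the lattice of integer Laurent polynomials $w$ supported on $B_N$ such that $wq$ has no exponent in $\Sigma$. It is cut out by $\#\Sigma$ integer linear equations, each with coefficient vector of Euclidean norm at most $\|q\|_2$.

Let $m$ be the rank of this system, and let $k=\#B_N-m$ be the rank of $\mathcal W$. Then $k\ge\#B_N/2$, so $m\le2t\varepsilon k$. By Fact A.4,
$$\log\mathrm{covol}(\mathcal W)\le m\log\|q\|_2\le2t\varepsilon k\log\|q\|_2.\tag{3}$$

**Nothing lies beyond the shell.** Let $w\in\mathcal W$. Write $wq=h+h'$, where $h$ is supported on $\{\delta\le N\}$ and $h'$ on $\{\delta\ge N+3\}$. Then
$$wf-gh=gh'.$$
The left side is supported on $\{\delta\le N+1\}$ and the right side on $\{\delta\ge N+2\}$. So both vanish, and $wf=gh$.

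**Passing to the lift.** The sets $A_c+B_R$ are pairwise disjoint, by the definition of the components. Let $f_c$ be the part of $f$ supported on $A_c$, and $h_c$ the part of $h$ supported on $A_c+B_N$. Restricting $wf=gh$ to $A_c+B_R$ gives $wf_c=gh_c$.

By (1), there is a unique $W$ with $\beta(W)=w$ whose exponents have the form $\pi(v)$ with $|v|\le N$. Likewise there is an $H_c$ with $\beta(H_c)=x^{-a_c}h_c$ whose exponents have the form $\pi(v)$ with $|v|\le2R(t-1)+N$.

Every exponent of $WF_c-GH_c$ is then $\pi(v)$ for some $v$ with $|v|\le2Rt=K/2$. This polynomial is killed by $\beta$, so it is zero by (1). We have shown that
$$G\mid WF_c\quad\text{for all }w\in\mathcal W\text{ and all }c.\tag{4}$$

**Conclusion.** Suppose $G^{\rm nc}\nmid F_c$ for some $c$. Then some irreducible non-cyclotomic $P$ has higher multiplicity in $G$ than in $F_c$. By (4), $P$ divides $W$ for every $w\in\mathcal W$.

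Put $E:=2R\Delta$. Since $P\mid G$, a unit multiple of $P$ is a polynomial of degree at most $E$ in each variable. Let $\psi$ be given by Lemma 2.5. All the $W$ are supported in $[-R\Delta,R\Delta]^\rho$, where $\psi$ is injective. So the linear map $w\mapsto\psi(W)$ only relabels coefficients, and it carries $\mathcal W$ isometrically onto a lattice of multiples of $\psi(P)$. Lemma 2.4 and (3) now give
$$c_1(\rho^2\log E)^{-3}\le\log M(\psi(P))\le2t\varepsilon\log\|q\|_2.$$

We have $\rho,t\le L$ and $\log E=O(L\log R)$, and Lemma 2.3 gives $\log\|q\|_2=O(L^2)$. Therefore
$$\sqrt R=O(L^{12}\log^3R),$$
with an effective absolute constant. For $R=C_0L^{25}$ and $C_0$ sufficiently large, this fails for every $L\ge2$. We fix such a $C_0$, and the theorem follows. $\blacksquare$

## 3 The Proof of Theorem 1.3

**(Assertion (1): Testing divisibility):** Contents and monomial factors can be compared directly. So we may assume that $g$ has coprime coefficients and at least two terms, and work with Laurent polynomials. If the exponents of some variable span a longer interval in $g$ than in $f$, we answer "No". Otherwise we translate the support of $g$ so that it contains $0$, and compute $G$ and the clusters.

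Let $\mathcal C$ be the set of polynomials $\Phi_k(z^v)$ such that $\deg\Phi_k\le2\Delta$ and $v$ is a primitive vector parallel to some $\pi(e_i-e_j)$ with $i\neq j$. Since $\deg\Phi_k\ge\sqrt{k/2}$, this set has $L^{O(s)}$ members. By $(*)$ it contains every irreducible cyclotomic factor of $G$. We can thus compute $G^{\rm nc}$ by dense trial division.

We answer "Yes" exactly when both of the following hold:

- $G^{\rm nc}$ divides every cluster, which we check by dense division;
- $g/g^{\rm nc}$ divides $f$, which we check by Lemma 2.2.

If $g\mid f$, the first condition holds by Theorem 1.8, and the second is clear.

Conversely, the first condition implies $\beta(G^{\rm nc})\mid f$. By (2), $g/\beta(G^{\rm nc})$ is cyclotomic, so $g^{\rm nc}$ divides $\beta(G^{\rm nc})$ and hence $f$. As $g^{\rm nc}$ and $g/g^{\rm nc}$ are coprime, the second condition now gives $g\mid f$.

All dense computations involve $L^{O(s^2)}$ monomials, which yields the stated running time. $\blacksquare$

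**(Assertion (2): Listing the divisors):** We first show how to find all $s$-divisors with a given support, and then give a short list of supports to try.

*Recovering the coefficients.* Fix distinct $b_0=0,b_1,\dots,b_r$ with $1\le r<s$. Compute $\pi$, the cluster $F_1$, and the set $\mathcal C$ above. Factor $F_1$ over $\mathbb Q$ using Fact A.5. Let $\mathcal P$ consist of $\mathcal C$ and the irreducible factors of $F_1$ in $\mathbb Q[z_1^{\pm1},\dots,z_\rho^{\pm1}]$. The degree bound on $F_1$ gives $\#\mathcal P=L^{O(s)}$.

Let $\mathcal V$ be the $(r+1)$-dimensional rational vector space spanned by the monomials $z^{\pi(e_i)}$. For $P\in\mathcal P$ and $1\le e\le2\Delta$, compute by dense linear algebra the subspace
$$\mathcal V(P,e):=\{H\in\mathcal V:P^e\mid H\}.$$

Suppose $g$ is an $s$-divisor of $f$ with exactly this support. By Theorem 1.8, every irreducible factor of $G$ occurs in $\mathcal P$, and its multiplicity is at most $2\Delta$. The intersection of those $\mathcal V(P,e)$ with $P^e\mid G$ is therefore the space of multiples of $G$ in $\mathcal V$.

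This space is the line $\mathbb QG$. Indeed, the Newton polytope of any nonzero element of $\mathcal V$ lies inside that of $G$, and Newton polytopes add under multiplication. Since $\dim\mathcal V=r+1$, at most $r$ of the subspaces already intersect in $\mathbb QG$.

So we form all intersections of at most $r$ subspaces $\mathcal V(P,e)$. Whenever the result is a line, we take a generator with coprime integer coefficients, apply $\beta$, and test the result using Assertion (1). This finds all $s$-divisors with the given support in time $L^{O(s^2)}$.

*Choosing the supports.* The full procedure is as follows.

**Algorithm 3.1.**

**Input:** $f$ and $s$.

**Output:** A list $\mathcal D$ of $s$-divisors of $f$.

**Description:**

1. Run through all $r<s$, all linearly independent $v_1,\dots,v_m\in\mathbb Z^r$ with $|v_j|\le K$, and all $d_1,\dots,d_m\in A-A$. Let $U$ be the rational span of the $v_j$, and let $T:U\to\mathbb Q^n$ be the linear map with $T(v_j)=d_j$. For each nonempty $I\subseteq\{0,\dots,r\}$ such that $e_i-e_{\min I}\in U$ for all $i\in I$, record the set $\{T(e_i-e_{\min I}):i\in I\}$.
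2. Run through all primitive $u\in\mathbb Z^n$ parallel to a nonzero element of $A-A$, and all positive integers $m\le2^L$ with no prime factor above $s$. For each $S\subseteq\{0,\dots,2\Delta\}$ with $0\in S$ and $\#S\le s$, record the set $\{jmu:j\in S\}$.
3. Discard recorded sets that have only one element, are not contained in $\mathbb Z^n$, or are wider than $A$ in some coordinate. For each remaining set, find all $s$-divisors of $f$ with that support, and add them to $\mathcal D$. $\diamond$

Step 1 records at most $s^2(2K+1)^{s^2}t^{2s}2^s$ sets. Step 2 records at most $t^2(L+1)^s(2\Delta+1)^s$. So the total running time is $L^{O(s^2)}$. It remains to prove (a) and (b).

*Passing to a face.* Let $g$ be an $s$-divisor of $f$, translated so that its support contains $0$, and let $G$ be its lift. We define a nonzero subspace $V\subseteq\mathbb Q^\rho$ as follows.

- If $G^{\rm nc}$ is not a unit, $V$ is the span of the differences of its exponents.
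- If $G^{\rm nc}$ is a unit, $V:=\mathbb Qv$ for some irreducible factor $\Phi_k(z^v)$ of $G$.

Choose a linear form $\lambda$ that vanishes on $V$, and is nonzero on every $v'\notin V$ for which $G$ has an irreducible factor $\Phi_{k'}(z^{v'})$. Let $G_0$ be the sum of the terms of $G$ whose exponents minimize $\lambda$.

Taking this initial form is multiplicative. It fixes $G^{\rm nc}$ and the factors $\Phi_{k'}(z^{v'})$ with $v'\in V$, and it turns the other cyclotomic factors into units. Hence $G_0$ has at least two terms, the differences of its exponents lie in $V$, and $G/G_0$ is cyclotomic.

Put $g_*:=\beta(G_0)$. This is a subsum of $g$, say $g_*=\sum_{i\in I}g_ix^{b_i}$. By (2), it is an $s$-divisor of $f$ and $g/g_*$ is cyclotomic.

*Case 1: $G^{\rm nc}$ is not a unit.* Let $U\subseteq\mathbb Q^r$ be spanned by the short relations and the vectors $v_a$ with $a\in A_1$. By Theorem 1.8, $G^{\rm nc}$ divides $F_1$. So its Newton polytope is a Minkowski summand of that of $F_1$, and $V\subseteq\pi(U)$. Since $U$ contains the kernel of $\pi$, it contains $e_i-e_{\min I}$ for every $i\in I$.

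Choose a basis of $U$ from its spanning set. Each basis vector has norm at most $K$, and its image under $b$ lies in $A-A$. Step 1 therefore considers the map $T=b|_U$, and records a translate of the support of $g_*$. So $g_*\in\mathcal D$.

This proves (a) in Case 1. It also proves (b), because by (2) every non-cyclotomic $g$ falls under Case 1.

*Case 2: $G^{\rm nc}$ is a unit.* Up to a unit we have $G_0=h(z^v)$, where $h\in\mathbb Z[y]$ is a nonempty product of polynomials $\Phi_k(y)$ with at most $s$ terms and degree at most $2\Delta$. Write $\beta(v)=m'u$ with $u$ primitive and $m'\ge1$, so that $g_*=h(x^{m'u})$ up to a unit. By $(*)$, a nonzero multiple of $m'u$ lies in $A-A$. In particular $m'\le2^L$.

Lemma 2.1(ii) gives $h(y)\mid h(y^p)$ for every prime $p>s$. Let $m$ be obtained from $m'$ by removing all prime factors above $s$. Then $h(x^{mu})$ divides $g_*$, and hence $g$. Its support is recorded in Step 2, so it belongs to $\mathcal D$. This proves (a) in Case 2. $\blacksquare$

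**(Assertion (3): Cyclotomic-free divisors and trinomials):** By (b), every cyclotomic-free $s$-divisor lies in $\mathcal D$. We select these members using Lemma 2.2.

Now take $s=3$. A cyclotomic polynomial changes only by a unit under $x\mapsto x^{-1}$, and its coefficients at the vertices of its Newton polytope are $\pm1$. So a cyclotomic trinomial is, up to a unit, $x^{2u}+cx^u+1$. Its Mahler measure is $1$, which forces $|c|\le2$. It thus suffices to show that $\mathcal D$ contains every trinomial $3$-divisor $g$ that is not cyclotomic.

Such a $g$ falls under Case 1. If $\rho=1$, then $V=\mathbb Q^\rho$ because $V\neq0$. If $\rho=2$, the three exponents of $G$ are not collinear, so $G$ is cyclotomic-free by $(*)$, and again $V=\mathbb Q^\rho$. In both cases $\lambda=0$, so $g=g_*\in\mathcal D$. $\blacksquare$

**(Assertion (4): The quotient is sparse):** If $g$ is cyclotomic-free, then so is $G$, by (2) and the sentence following it. By Theorem 1.8, each $Q_c:=F_c/G$ is a Laurent polynomial, and
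$$f/g=\sum_cx^{a_c}\beta(Q_c).$$

Since $0$ is an exponent of $G$, the Newton polytope of $Q_c$ lies in that of $F_c$. So each exponent $\gamma$ of $Q_c$ equals $\pi(y)$ for a real vector $y$ with $|y|\le K/2$.

Choose $v\in\mathbb Z^r$ with $\pi(v)=\gamma$. Then $v-y$ is a real combination of at most $r$ short relations. Round its coefficients to the nearest integers and subtract the resulting combination from $v$. This leaves $\pi(v)$ unchanged and gives $|v|\le(r+1)K/2\le sK$.

Hence $f/g$ is supported on $A+B_{sK}$, which has at most $t(2sK+1)^{s-1}=L^{O(s)}$ elements. $\blacksquare$

## Appendix: Classical Facts

The Mahler measure $M(P)$ of a nonzero complex Laurent polynomial is the exponential of the mean of $\log|P|$ over the unit torus.

**Fact A.1.** *Mahler measure is multiplicative and satisfies $M(P)\le\|P\|_2$. It is unchanged when a variable is multiplied by a root of unity or raised to a positive power. In one variable it is at least the absolute value of the lowest coefficient. If $P$ has integer coefficients then $M(P)\ge1$, with equality exactly when $P$ is cyclotomic* (Kronecker in one variable, and [6] in general). $\blacksquare$

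**Fact A.2** [10, 26]**.** *There is an effective absolute constant $c>0$ such that every $p\in\mathbb Z[y]$ with $M(p)>1$ and $\deg p\le D$, where $D\ge2$, satisfies $\log M(p)\ge c(\log D)^{-3}$.* $\blacksquare$

**Fact A.3** [20]**.** *Suppose $\sum_{i=1}^kc_i\zeta_i=0$, where the $c_i$ are nonzero rationals, the $\zeta_i$ are roots of unity, and no nonempty proper subsum vanishes. Then the order of each $\zeta_i/\zeta_j$ divides the product of the primes up to $k$.* $\blacksquare$

**Fact A.4.** *Let $u_1,\dots,u_m\in\mathbb Z^r$ be linearly independent, with $m<r$, and let $\Lambda$ be the lattice of integer vectors orthogonal to all of them. Then $\mathrm{covol}(\Lambda)\le\prod_i\|u_i\|_2$. If $|u_i|\le K$ for all $i$, then a basis of $\Lambda$ with entries at most $rK^m$ in absolute value can be computed in polynomial time.*

For the first statement, $\Lambda$ has the same covolume as the lattice of integer points in the span of the $u_i$, and Hadamard's inequality applies (see [5]). For the second, Cramer's rule gives $r-m$ independent vectors in $\Lambda$ with entries at most $K^m$ in absolute value. The Hermite normal form then gives a basis of $\Lambda$ consisting of combinations of these vectors with coefficients in $[0,1]$. $\blacksquare$

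**Fact A.5** [17]**.** *A polynomial in $\mathbb Z[z_1,\dots,z_\rho]$ of degree at most $d$ in each variable can be factored over $\mathbb Q$ deterministically, in time polynomial in $(d+1)^\rho$ and the bit length of its coefficients.* $\blacksquare$
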